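\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\textbf{On the conic S-lemma and the matrix ellipsoid problem}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace*{5mm}

\noindent\textbf{Abstract.} We show that the S-lemma has no analogue for maps with values in a non-polyhedral
semialgebraic cone. In particular, no finite system of linear matrix inequalities describes the quadratic
$2\times2$ matrix polynomials which are positive semidefinite on a disc, on a triangle or on a half-plane. For
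symmetric cones and domains of local dimension at least two we list all cases in which such a system exists. This
determines the formats in which the matrix ellipsoid problem has an exact semidefinite formulation.

\section{Introduction}

By the S-lemma, the quadratic polynomials nonnegative on a ball are described by a linear matrix inequality with
one auxiliary variable (cf. \cite{PT}). In robust optimization and in control one would like to have similar
descriptions for maps with values in a cone, usually the cone of positive semidefinite matrices or a Lorentz cone
(cf. \cite{BN}, \cite{LSZ}). A closely related question is the matrix ellipsoid problem, which asks for a
description of the affine matrix pencils that are positive semidefinite on a ball. Exact descriptions have been
found in several cases (see \cite{Cal}, \cite{Hd1}, \cite{Hd2}, \cite{LSZ}). The general problems are NP-hard
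(see \cite{BN}), but this says nothing about a fixed format. Nor does the failure of a particular relaxation
exclude a larger one.

Here we decide whether an exact description exists, with no bound on its size. The first convex semialgebraic sets
without such a description were found by Scheiderer \cite{Sch}. His method was applied to separable states by
Fawzi \cite{Faw} and was developed further by Bodirsky, Kummer and Thom \cite{BKT}, who treated copositive matrices
(see also \cite{Nis}). Its basic step is to rescale at a general point of the domain and to exhibit in the limit a
nonnegative polynomial which is not a sum of squares. For quadratic $2\times2$ matrices on a domain with interior
points this gives nothing, by a theorem of Calder\'on \cite{Cal}. We find an obstruction at a general point of the
boundary instead.

All vector spaces in this paper are real and finite-dimensional, unless they are rings of functions. The dual of a
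cone $K$ is denoted by $K^*$, and $\mathbb{S}^r_+$ is the cone of positive semidefinite real symmetric $r\times r$
matrices. A linear section of a set is its intersection with a linear subspace. For semialgebraic geometry we
follow \cite{BCR}.\vspace*{2mm}

\noindent\textbf{Definition.} A convex set is called a \textit{spectrahedral shadow} if it is a linear image of a
set $\{y\in\R^k: A_0+y_1A_1+\cdots+y_kA_k\succeq0\}$, where $A_0,\ldots,A_k$ are real symmetric
matrices.\vspace*{2mm}

Finite intersections, linear sections and linear preimages of spectrahedral shadows are spectrahedral
shadows.\vspace*{2mm}

\noindent\textbf{Definition.} Let $K$ be a closed convex cone in a vector space $W$ and let $S\subset\R^n$ be
semialgebraic. By $\Pos_d(S,K)$ we denote the cone of all polynomial maps $F:\R^n\to W$ of degree at most $d$ with
$F(S)\subset K$.\vspace*{2mm}

Passing to the closure of $S$ does not change this cone, so we consider closed sets only.\vspace*{2mm}

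\noindent\textbf{Definition.} For $m\geq3$ the \textit{Lorentz cone} is
$$L_m:=\{(a,b,c)\in\R\times\R^{m-2}\times\R:\ a\geq0,\ c\geq0,\ ac\geq|b|^2\}.$$

Thus $L_3=\mathbb{S}^2_+$. Up to isomorphism, the irreducible symmetric cones are the half-line, the Lorentz cones,
the cones of positive semidefinite real, complex or quaternionic Hermitian matrices of size at least $3$, and the
octonionic cone of size $3$ (see \cite{FK}). We prove two theorems.

\begin{theorem}\label{general}
Let $K$ be a closed convex semialgebraic cone which is not polyhedral, let $S\subset\R^n$ be a closed semialgebraic
set and let $d\geq2$. If $\Pos_d(S,K)$ is a spectrahedral shadow, then $S$ is the union of finitely many affine
subspaces and a semialgebraic set of dimension at most one.
\end{theorem}

\begin{theorem}\label{classification}
Let $K$ be an irreducible symmetric cone other than the half-line. Let $S\subset\R^n$ be a nonempty closed
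semialgebraic set of local dimension at least two at each of its points, and let $d\geq2$. Then $\Pos_d(S,K)$ is a
spectrahedral shadow if and only if the following three conditions hold:\vspace*{1mm}

\noindent(a) $S$ is a finite union of affine subspaces,\\
(b) $d\leq3$,\\
(c) $K\cong L_3$, or $K\cong L_m$ for some $m$ and $\dim S=2$.
\end{theorem}

No hypothesis on $K$ or $d$ can be dropped from Theorem \ref{general} without further thought. If $S$ is a ball,
then $\Pos_2(S,K)$ is a spectrahedral shadow for every polyhedral $K$, by the S-lemma, and so is $\Pos_1(S,L_m)$,
by \cite{Hd1}. Theorem \ref{classification} does not address sets with one-dimensional parts.

The next statement covers ellipsoids, polytopes and half-spaces.

\begin{corollary}\label{noS}
Let $n\geq2$ and let $S\neq\R^n$ be a closed semialgebraic subset of $\R^n$ with nonempty interior. Then, for every
$d\geq2$ and every non-polyhedral closed convex semialgebraic cone $K$, the cone $\Pos_d(S,K)$ is not a
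spectrahedral shadow.
\end{corollary}
\noindent\textit{Proof of Corollary \ref{noS}.} A finite union of proper affine subspaces and a set of dimension at
most one has empty interior in $\R^n$. Apply Theorem \ref{general}.\qed\vspace*{2mm}

For instance, the condition that $\sum_{i,j=1}^3\mu_i\mu_jQ_{ij}\succeq0$ for all $\mu_1,\mu_2,\mu_3\geq0$ has no
exact semidefinite formulation, even for symmetric matrices $Q_{ij}$ of size $2$.

We turn to the matrix ellipsoid problem. Let $\Ell(n,r)$ be the cone of all tuples $(A_0,\ldots,A_n)$ of real
symmetric $r\times r$ matrices such that $A_0+u_1A_1+\cdots+u_nA_n\succeq0$ whenever $|u|\leq1$.

\begin{corollary}\label{ellipsoid}
The cone $\Ell(n,r)$ is a spectrahedral shadow if and only if $n\leq2$ or $r\leq3$.
\end{corollary}
\noindent\textit{Proof of Corollary \ref{ellipsoid}.} Put $q_i(y)=y^TA_iy$. The tuple belongs to $\Ell(n,r)$ exactly
when $q_0\geq(q_1^2+\cdots+q_n^2)^{1/2}$ on $\R^r$. For $n\geq2$ and $r\geq3$, dehomogenization therefore identifies
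$\Ell(n,r)$ with $\Pos_2(\R^{r-1},L_{n+1})$, and Theorem \ref{classification} applies. In the remaining cases
$\Ell(n,r)$ is a linear section of some $\Ell(2,r')$ or some $\Ell(n',3)$ with $r'\geq3$,
$n'\geq2$.\qed\vspace*{2mm}

\noindent\textbf{Remark.} The new content of these results is negative. The positive case $K=L_3$ of Theorem
\ref{classification} comes from \cite{Cal}. The positive case of planes, that is $r=3$ in Corollary
\ref{ellipsoid}, goes back to Hildebrand's work \cite{Hd2} on quaternionic matrices. We give a short proof valid for
all Lorentz cones, but claim no priority for it. Hildebrand also showed that the partial transpose relaxation is
not exact for $\Ell(3,4)$. Corollary \ref{ellipsoid} says that no relaxation is.

\section{Auxiliary results I}

The first lemma is the necessary condition of \cite{Sch}; compare also \cite{GPT}. We include its short proof.

\begin{lemma}\label{certificate}
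Let $P$ be a nonempty spectrahedral shadow in a vector space $V$. Let $X$ be a semialgebraic set and
$\lambda:X\to V^*$ a bounded semialgebraic map such that each $\lambda(x)$ is nonnegative on $P$. Then there is a
finite-dimensional space $U$ of bounded semialgebraic functions on $X$ such that, for every $F\in P$, the function
$x\mapsto\lambda(x)(F)$ is a sum of squares of elements of $U$.
\end{lemma}
\noindent\textit{Proof.} Write $P=\pi(Q)$ with $Q=\{y:A(y)\succeq0\}$, where $\pi$ and $A$ are affine. Restricting
to the affine hull of $Q$, we may assume that $Q$ has an interior point $y_0$. If $A(y_0)v=0$, then the affine
function $v^TA(y)v$ has a local minimum $0$ at $y_0$, so it vanishes identically. Hence $A(y)v=0$ on $Q$, and thus
everywhere. After removing this common kernel we have $A(y_0)\succ0$.

By semidefinite duality, for every $x\in X$ there are $Z(x)\succeq0$ and $c(x)\geq0$ such that
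$$\lambda(x)(\pi(y))=\tr(Z(x)A(y))+c(x)\quad\mbox{for all }y.$$
We can choose $Z$ and $c$ semialgebraic. For $y\in Q$ the trace is the sum of the squares of the entries of
$Z(x)^{1/2}A(y)^{1/2}$. So the span of $\sqrt c$ and the entries of $Z^{1/2}$ supplies all the required squares. A
function whose square occurs in one of these sums is bounded, because $\lambda$ is. Let $U$ consist of the bounded
elements of the span.\qed\vspace*{2mm}

The following proposition is a version of the rescaling argument of \cite{Sch} at a boundary point. Sums of squares
after a substitution of powers appear as an obstruction in \cite{BKT}.

\begin{proposition}\label{test}
Assume that $\Pos_d(S,K)$ is a spectrahedral shadow. Let $G\subset\R^k$ be a nonempty open semialgebraic set and let
$$\varphi:G\times(0,1)\to S,\qquad \kappa:G\times(0,1)\to K^*$$
be bounded semialgebraic maps. Then there are $\zeta\in G$ and an integer $N\geq1$ with the following property.

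Let $\omega_0,\ldots,\omega_k>0$. For $0<t<1$ let $F_t\in\Pos_d(S,K)$ and put
$h_t:=\langle F_t\circ\varphi,\kappa\rangle$. If $h$ is a polynomial such that
$$\lim_{t\to0}h_t(\zeta_1+t^{\omega_1}\xi_1,\ldots,\zeta_k+t^{\omega_k}\xi_k,\,t^{\omega_0}u)=h(\xi,u)$$
for all $\xi\in\R^k$ and $u>0$, then $h(\xi,v^N)$ is a sum of squares in $\R[\xi,v]$.
\end{proposition}
\noindent\textit{Proof.} Let $U$ be given by Lemma \ref{certificate} for the functionals
$F\mapsto\langle F\circ\varphi,\kappa\rangle$.\vspace*{2mm}

\noindent\textbf{Step 1.} We find $\zeta$ and $N$ such that, for each $g\in U$, the function $g(\zeta+\xi,v^N)$,
defined for small $\xi$ and small $v>0$, extends to an analytic germ at the origin. This is the Puiseux theorem
with parameters (cf. \cite{Paw}), and the argument runs as follows.

Each element of a basis of $U$ is, outside the zero set of a nonzero polynomial, a continuous root of a polynomial
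with coefficients in $\R[x,u]$ and with nonzero discriminant. Write the product of all these exceptional
polynomials, leading coefficients and discriminants as $u^j\Delta(x,u)$ with $\Delta(x,0)\not\equiv0$. Choose
$\zeta\in G$ with $\Delta(\zeta,0)\neq0$. Over a small complex polydisc about $(\zeta,0)$, with $\{u=0\}$ removed,
the roots form unramified coverings. For a suitable $N$ they become single-valued after the substitution $u=v^N$,
and they are meromorphic along $v=0$. On the real points with $v>0$ each basis element agrees with one of these
branches, by continuity. Since it is bounded, the branch has no pole along $v=0$.\vspace*{2mm}

\noindent\textbf{Step 2.} Give $\xi_i$ the weight $\omega_i$ and $v$ the weight $\omega_0/N$, and let $\delta_t$ be
the corresponding dilation. Choose a basis $g_1,\ldots,g_q$ of the space of germs obtained in Step 1 which is
adapted to the filtration by weighted order. Then the initial forms $\bar g_1,\ldots,\bar g_q$ are linearly
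independent polynomials. If $e_i$ is the weighted order of $g_i$, the vector
$$\mathbf{g}_t:=(t^{-e_i}g_i\circ\delta_t)_{i=1}^q$$
tends pointwise to $\bar{\mathbf{g}}:=(\bar g_i)_{i=1}^q$. There are matrices $Z_t\succeq0$ such that, at every point
$(\xi,v)$ with $v>0$ and for all sufficiently small $t$,
$$h_t(\zeta_1+t^{\omega_1}\xi_1,\ldots,\zeta_k+t^{\omega_k}\xi_k,\,t^{\omega_0}v^N)
=\mathbf{g}_t(\xi,v)^TZ_t\,\mathbf{g}_t(\xi,v).$$

Pick points $p_1,\ldots,p_q$ with $v>0$ such that the vectors $\bar{\mathbf{g}}(p_j)$ are linearly independent. The
matrix $B_t$ with columns $\mathbf{g}_t(p_j)$ tends to an invertible matrix. The positive semidefinite matrix
$B_t^TZ_tB_t$ has convergent diagonal entries, so it stays bounded, and hence so does $Z_t$. If $Z$ is a limit point
of $Z_t$, then $h(\xi,v^N)=\bar{\mathbf{g}}^TZ\,\bar{\mathbf{g}}$ for $v>0$, and therefore
identically.\qed\vspace*{2mm}

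The obstruction is the matrix polynomial
$$M(z,p):=\begin{pmatrix}(z+1+p)^2&0\\0&(z-1-p)^2\end{pmatrix}+p\begin{pmatrix}1&3\\3&1\end{pmatrix}.$$
Put $f(z,p,s):=(1,s)\,M(z,p)\,(1,s)^T$.

\begin{lemma}\label{matrix}
(a) $M(z,p)\succeq0$ for $p\geq0$, and $M(z,p)\succeq-4|p|I$ for $p<0$.\\
(b) There is no $N\geq1$ for which $f(z,v^N,s)$ is a sum of squares in $\R[z,v,s]$.
\end{lemma}
\noindent\textit{Proof.} (a) For $p\geq0$ the diagonal entries are nonnegative and
$$\det M=(z^2-(1+p)^2)^2+2pz^2+2p(1-p)^2\geq0.$$
For $p<0$ use the fact that the constant matrix in the definition of $M$ has norm $4$.

(b) Assume the contrary. Replacing $v$ by $v^2$, we may take $N=2k$. Write $p=v^{2k}$. Since $f$ has degree $2$ in
$s$, we have $f=|g+sh|^2$, where $g,h$ are vectors with entries in $\R[z,v]$. Thus
$$|g|^2=(z+1+p)^2+p,\qquad |h|^2=(z-1-p)^2+p,\qquad \langle g,h\rangle=3p.$$
The first equation shows that $g=(z+1+p)g_1+g_0$, where $g_0,g_1$ depend only on $v$ and satisfy $|g_1|^2=1$,
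$|g_0|^2=v^{2k}$. Comparing the highest and the lowest powers of $v$, we see that $g_1$ is constant and that
$g_0=v^kg_2$ with a constant unit vector $g_2$. In the same way $h=(z-1-p)h_1+v^kh_2$ with constant unit vectors
$h_1,h_2$. The third equation becomes
$$\langle g_1,h_1\rangle(z^2-(1+p)^2)+v^k\big(\langle g_1,h_2\rangle(z+1+p)+\langle g_2,h_1\rangle(z-1-p)\big)
+\langle g_2,h_2\rangle p=3p.$$
The coefficient of $z^2$ gives $\langle g_1,h_1\rangle=0$. The middle term contains only odd powers of $v^k$. Hence
$\langle g_2,h_2\rangle=3$, which is impossible for unit vectors.\qed\vspace*{2mm}

The next two lemmas show that, after rescaling, the domain looks like a half-plane and the cone looks like
$\mathbb{S}^2_+$.

\begin{lemma}\label{domain}
Let $S\subset\R^n$ be a closed semialgebraic set which is not the union of finitely many affine subspaces and a
semialgebraic set of dimension at most one. Then there are an open interval $J_1$, a bounded semialgebraic map
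$\varphi:J_1\times(0,1)\to S$, numbers $\alpha,\beta>0$ and $e\in\{1,2\}$ with the following property. For every
$z_0\in J_1$ there are a constant $C$ and affine maps $\Phi_t:\R^n\to\R^n$, $0<t<1$, with first two components
$a_t,b_t$, such that:\vspace*{1mm}

\noindent(1) $b_t\geq-Ct(1+|\Phi_t|^2)$ on $S$,\\
(2) for $z\in\R$ and $u>0$, the point $\Phi_t(\varphi(z_0+t^\alpha z,t^\beta u))$ has a limit as $t\to0$, and the
first two coordinates of the limit are $z$ and $u^e$.
\end{lemma}
\noindent\textit{Proof.} Take a finite stratification of $S$ into connected Nash submanifolds satisfying the
frontier condition. Call a stratum maximal if it is not contained in the closure of another one. Maximal strata are
open in $S$, and their closures cover $S$. Below, $C$ denotes various constants independent of $t$.\vspace*{2mm}

\noindent\textbf{Case 1.} Some maximal stratum $\Gamma$ of dimension $k\geq2$ is not open in its affine hull.

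The second fundamental form of $\Gamma$ is then nonzero at some point. Restricting a Nash chart to a small piece of
a suitable plane, we get a Nash immersion $\varphi:(-2,2)^2\to\Gamma$, in variables $z,u$, such that $\varphi_{uu}$
is nowhere tangent to $\Gamma$. Put $J_1:=(-1,1)$.

Given $z_0$, choose affine coordinates $x_1,\ldots,x_n$ centered at $\varphi(z_0,0)$. As the first three basis
vectors take
$$\mathbf{e}_1=\varphi_z(z_0,0),\qquad \mathbf{e}_2=\tfrac12\varphi_{uu}(z_0,0),\qquad
\mathbf{e}_3=\varphi_u(z_0,0),$$
and let $\mathbf{e}_1,\mathbf{e}_3,\ldots,\mathbf{e}_{k+1}$ span the tangent space of $\Gamma$. Put
$x':=(x_1,x_4,\ldots,x_{k+1})$. Near the origin $S$ is a graph over the tangent space, on which
$$x_2=x_3^2+O(|x_3||x'|+|x'|^2+|x_3|^3).$$
Hence there is $\rho>0$ such that $x_2\geq-C|x'|^2$ for $x\in S$ with $|x|<\rho$.

Let $\Phi_t$ divide $x_2$ by $t^4$, the coordinates of $x'$ by $t^3$, and all other coordinates by $t^2$. For
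$x\in S$ with $|x|<\rho$ we get $b_t\geq-Ct^2|\Phi_t|^2$. For $|x|\geq\rho$ we have $|\Phi_t|\geq\rho/t^2$, so
$|b_t|\leq|\Phi_t|\leq t^2|\Phi_t|^2/\rho$. This proves (1). Finally,
$$\varphi(z_0+t^3z,t^2u)=t^3z\,\mathbf{e}_1+t^4u^2\,\mathbf{e}_2+t^2u\,\mathbf{e}_3+O(t^5),$$
which gives (2) with $\alpha=3$, $\beta=2$, $e=2$.\vspace*{2mm}

\noindent\textbf{Case 2.} Every maximal stratum of dimension at least two is open in its affine hull.

Let $E_1,\ldots,E_q$ be these hulls, and let $S_0$ be the union of the closures of the other maximal strata. By
hypothesis, not all $E_j$ are contained in $S$. Among those which are not, choose one of largest dimension $k$ and
call it $E$. No other $E_j$ contains $E$, for it would have larger dimension and would lie in $S$.

Let $\Omega$ be the interior of $S\cap E$ in $E$. Both $\Omega$ and $E\setminus S$ are nonempty open subsets of $E$.
So the boundary $\partial\Omega$ disconnects $E$ and has dimension $k-1\geq1$. Choose a small open piece $H$ of
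$\partial\Omega$ which is a Nash hypersurface of $E$. Locally $\Omega$ fills exactly one side of $H$: if it filled
both, then $H$ would lie in $\Omega$, because $S$ is closed.

Maximal strata of dimension at most one do not meet $\overline\Omega$, so $S_0\cap\overline\Omega$ is finite. After
shrinking $H$ we may therefore assume that $H\cap S_0=\emptyset$, and that each $E_j\neq E$ either misses $H$ or
contains it. In the latter case $H$ is open in the hyperplane $E_j\cap E$ of $E$. Choose a bounded Nash arc
$\gamma:J_1\to H$ with $\gamma'\neq0$ and a vector $\nu$ transversal to $H$ along $\gamma$ such that
$$\varphi(z,u):=\gamma(z)+u\nu\in\Omega\quad\mbox{for }z\in J_1,\ 0<u<1.$$

Given $z_0$, choose affine coordinates centered at $\gamma(z_0)$ with $\mathbf{e}_1=\gamma'(z_0)$ and
$\mathbf{e}_2=\nu$, and such that $\mathbf{e}_1,\mathbf{e}_3,\ldots,\mathbf{e}_k$ span the tangent space of $H$. Put
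$x'':=(x_{k+1},\ldots,x_n)$, so that $E=\{x''=0\}$. A point of $S$ near the origin lies in $\overline\Omega$ or in
some $E_j\neq E$ containing $H$. In the first case $x_2\geq-C|x|^2$. In the second case the linear function $x_2$
vanishes on $E_j\cap\{x''=0\}$, so $|x_2|\leq C|x''|$ on $E_j$. Thus
$$x_2\geq-C(|x|^2+|x''|)$$
on $S$ near the origin and, with a larger $C$, on all of $S$.

Let $\Phi_t$ divide $x_1,\ldots,x_k$ by $t$ and $x''$ by $t^2$. Then $b_t\geq-Ct(|\Phi_t|^2+|\Phi_t|)$ on $S$, which
gives (1). Condition (2) holds with $\alpha=\beta=e=1$.\qed

\begin{lemma}\label{body}
Let $D\subset\R^2$ be a compact convex semialgebraic set which is not a polytope. Then there is a Nash arc
$\sigma:J_2\to\partial D$ with the following property. For every $s_0\in J_2$ there are a constant $C$ and affine
maps $\Lambda_t$, $0<t<1$, from $\R^2$ to the symmetric $2\times2$ matrices, such that
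$$\tr\Lambda_t\geq1\quad\mbox{and}\quad\Lambda_t\succeq-Ct\,(\tr\Lambda_t)I\quad\mbox{on }D,$$
$$\lim_{t\to0}\Lambda_t(\sigma(s_0+ts))=\begin{pmatrix}1&s\\s&s^2\end{pmatrix}\quad\mbox{for }s\in\R.$$
\end{lemma}
\noindent\textit{Proof.} The boundary of $D$ consists of finitely many points and Nash arcs, and not all the arcs
are straight. Let $\sigma$ parametrize a boundary arc with nowhere vanishing curvature. Use affine coordinates
$\xi,\eta$ centered at $\sigma(s_0)$, with basis $\sigma'(s_0),\frac12\sigma''(s_0)$. Near the origin $D$ is given by
$\eta\geq\xi^2+O(|\xi|^3)$. By convexity, $\eta>0$ on $D\setminus\{0\}$. Consequently,
$$\xi^2\leq\eta+C\eta^{3/2}\quad\mbox{on }D.$$
Put
$$\Lambda_t:=\begin{pmatrix}1&\xi/t\\ \xi/t&\eta/t^2\end{pmatrix}.$$
On $D$ we have $\tr\Lambda_t\geq1$ and $-\det\Lambda_t\leq Ct(\eta/t^2)^{3/2}\leq Ct(\tr\Lambda_t)^2$. If $\Lambda_t$
has a negative eigenvalue, the other eigenvalue is at least $\tr\Lambda_t$. So the negative one is at least
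$-Ct\tr\Lambda_t$. The limit follows from Taylor's formula.\qed

\section{Proof of Theorem \ref{general}}

Suppose that $\Pos_d(S,K)$ is a spectrahedral shadow and that $S$ is not of the asserted form.\vspace*{2mm}

\noindent\textbf{Step 1.} We reduce to the case $\dim K=3$. If $K_0$ is a linear section of $K$, then
$\Pos_d(S,K_0)$ is a linear section of $\Pos_d(S,K)$. So we may replace $K$ by any non-polyhedral linear section.

Intersecting $K$ with a complement of its lineality space, we make it pointed. It then has a compact base, which is
not a polytope. By a theorem of Klee \cite{Klee}, a compact convex set all of whose plane sections are polytopes is
a polytope. Hence we may assume that $K$ is a pointed non-polyhedral cone with nonempty interior in $\R^3$. Its
dual is the cone over a compact convex semialgebraic set $D\subset\R^2$ which is not a polytope. We identify $K$ with
the cone of affine functions on $\R^2$ that are nonnegative on $D$.\vspace*{2mm}

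\noindent\textbf{Step 2.} Take $\varphi,\alpha,\beta,e$ from Lemma \ref{domain} and $\sigma$ from Lemma \ref{body}.
Apply Proposition \ref{test} with $G=J_1\times J_2$, with the map $(z,s,u)\mapsto\varphi(z,u)$, and with
$\kappa(z,s,u)$ equal to evaluation at $\sigma(s)$. This yields a point $\zeta=(z_0,s_0)$ and an integer $N$. Let
$\Phi_t=(a_t,b_t,\ldots)$ and $\Lambda_t$ be the maps which the two lemmas attach to $z_0$ and $s_0$. Put
$$R_t:=1+|\Phi_t|^2,\qquad M_t:=M(a_t,b_t).$$
Both have degree at most $2$ on $\R^n$.

By Lemma \ref{domain}(1) and Lemma \ref{matrix}(a), there are constants $C_1,C_2$ such that on $S$ the matrix
$M_t+C_1tR_tI$ is positive semidefinite and has trace at most $C_2R_t$. By Lemma \ref{body}, for $x\in S$ and
$q\in D$,
$$\tr\big((M_t(x)+C_1tR_t(x)I)\Lambda_t(q)\big)\geq-CC_2\,tR_t(x)\tr\Lambda_t(q).$$
With $C_3:=C_1+CC_2$, define $F_t(x)$ to be the affine function
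$$q\longmapsto\tr(M_t(x)\Lambda_t(q))+C_3\,tR_t(x)\tr\Lambda_t(q).$$
The preceding inequality says that $F_t\in\Pos_2(S,K)\subset\Pos_d(S,K)$.\vspace*{2mm}

\noindent\textbf{Step 3.} Fix $z,s\in\R$ and $u>0$, and substitute
$$x=\varphi(z_0+t^\alpha z,t^\beta u),\qquad q=\sigma(s_0+ts).$$
As $t\to0$, the numbers $R_t(x)$ and $\tr\Lambda_t(q)$ stay bounded, and $M_t(x)$ tends to $M(z,u^e)$. Hence
$F_t(x)(q)$ tends to $f(z,u^e,s)$. By Proposition \ref{test}, the polynomial $f(z,v^{eN},s)$ is a sum of squares.
This contradicts Lemma \ref{matrix}(b).\qed

\section{Auxiliary results II}

In this section we view the elements of two kinds of cones as polynomials in a variable $w$. The cone $L_m$ consists
of the nonnegative polynomials
$$a+2\langle b,w\rangle+c|w|^2,\qquad w\in\R^{m-2},$$
and $\mathbb{S}^3_+$ consists of the nonnegative polynomials of degree at most $2$ in $w\in\R^2$. For these cones
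$K$, an element of $\Pos_d(\R^k,K)$ is a nonnegative polynomial $F(x,w)$.

\subsection{Obstructions on affine spaces}

The following lemma is the argument of \cite{Sch} and \cite{Faw} for translation-invariant cones.

\begin{lemma}\label{affine}
Let $K$ be $L_m$ or $\mathbb{S}^3_+$. Assume that $S$ contains an affine subspace of dimension $k$ and that
$\Pos_d(S,K)$ is a spectrahedral shadow. Then every element of $\Pos_d(\R^k,K)$ is a sum of squares in $\R[x,w]$.
\end{lemma}
\noindent\textit{Proof.} Let $j:\R^k\to S$ be an affine embedding and let $\pi:\R^n\to\R^k$ be an affine left
inverse. Apply Proposition \ref{test} to an open cube $G$ in the space of the variables $(x,w)$, with
$\varphi(x,w,u)=j(x)$ and with $\kappa(x,w,u)$ equal to evaluation at $w$. Let $\zeta=(x_0,w_0)$ be the resulting
point. For $F\in\Pos_d(\R^k,K)$ the polynomial
$$F_t(\,\cdot\,,w):=F\Big(\frac{\pi(\cdot)-x_0}{t},\frac{w-w_0}{t}\Big)$$
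belongs to $\Pos_d(S,K)$, and $F_t(j(x_0+tx),w_0+tw)=F(x,w)$. Hence $F$ is a sum of squares.\qed

\begin{lemma}\label{fourfour}
Some element of $\Pos_2(\R^3,L_4)$ is not a sum of squares.
\end{lemma}
\noindent\textit{Proof.} We work with quadratic forms on $\R^4$. A sum of squares representing the dehomogenized
polynomial involves only polynomials of degree at most one in the three affine variables, so it can be homogenized.

Use coordinates $z\in\mathbb{C}$ and $x_1,x_2\in\R$ on $\R^4$, and regard $w=w_1+iw_2$ as a complex number. Put
$$A:=2|z|^2+x_1^2,\qquad B:=z(x_1+ix_2)+\sqrt2\,\bar z^2,\qquad C:=2|z|^2+x_2^2.$$
By the parallelogram law,
$$AC-|B|^2=|z(x_1+ix_2)-\sqrt2\,\bar z^2|^2+x_1^2x_2^2.$$
So $F:=A+2\operatorname{Re}(\bar wB)+C|w|^2$ is nonnegative.

Suppose that $F$ is a sum of squares. Then $F=|\alpha+w_1\beta_1+w_2\beta_2|^2$ for some linear maps
$\alpha,\beta_1,\beta_2:\R^4\to\R^J$. Put $\beta:=\beta_1+i\beta_2$ and extend the scalar product to a complex
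bilinear form on $\mathbb{C}^J$, denoted by a dot. Comparing coefficients in $w$ gives
$$\alpha\cdot\alpha=A,\qquad \alpha\cdot\beta=B,\qquad \beta\cdot\bar\beta=2C,\qquad \beta\cdot\beta=0.$$
In particular, $\alpha$ does not involve $x_2$ and $\beta$ does not involve $x_1$. Write
$$\alpha=x_1a_0+za+\bar z\bar a,\qquad \beta=x_2b_0+zb+\bar zb',$$
where $a_0$ is real. From the four equations we read off
$$|a_0|=|a|=1,\qquad a_0\cdot b=1,\qquad a\cdot b_0=i,\qquad \bar a\cdot b'=\sqrt2,$$
$$|b|^2+|b'|^2=4,\qquad b\cdot b=0,\qquad b_0\cdot b'=0.$$
Since $b\cdot b=0$, we have $|b|^2=2|\operatorname{Re}b|^2\geq2(a_0\cdot\operatorname{Re}b)^2=2$. So
$|b'|\leq\sqrt2$. Now $\bar a\cdot b'=\sqrt2$ is a case of equality in the Cauchy--Schwarz inequality, whence
$b'=\sqrt2\,a$. Then $0=b_0\cdot b'=\sqrt2\,i$, a contradiction.\qed

\subsection{Ternary forms}

Let $\mathcal{H}$ be the six-dimensional space of Hermitian $2\times2$ matrices over the quaternions $\Hq$. The
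determinant $\det X=X_{11}X_{22}-|X_{12}|^2$ is a quadratic form of signature $(1,5)$, and the positive semidefinite
matrices form a copy of $L_6$.

\begin{lemma}\label{quaternion}
Let $(a,b,c):\mathcal{H}\to\R\times\R^N\times\R$ be a linear map which sends positive semidefinite matrices into
$L_{N+2}$ and satisfies $ac-|b|^2=\det$. Then
$$a(vv^*)+2\langle b(vv^*),w\rangle+c(vv^*)|w|^2$$
is a sum of squares of real polynomials in $v\in\Hq^2$ and $w\in\R^N$.
\end{lemma}
\noindent\textit{Proof.} We have $c(X)=\operatorname{Re}\tr(PX)$ for a nonzero positive semidefinite
$P\in\mathcal{H}$. Make a unitary change of $v$ followed by a positive diagonal one. Then $c(X)=X_{22}$ or
$c(X)=\frac12\tr X$, and $ac-|b|^2=\mu^2\det$ for some $\mu>0$. A translation of $w$ by $w_0$ replaces $b$ by $b+cw_0$
and preserves both $c$ and $ac-|b|^2$.

Let $c=X_{22}$. After a translation, $b$ does not depend on $X_{22}$. Setting $X_{22}=0$ gives
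$|b|^2=\mu^2|X_{12}|^2$, and then $a=\mu^2X_{11}$. After an orthogonal change of $w$ we can write $w=(w',w'')$ with
$w'\in\Hq$ and $b=(\mu X_{12},0)$. Our polynomial equals
$$|\mu v_1+w'v_2|^2+|w''|^2|v_2|^2.$$

Let $c=\frac12\tr X$. Write $X=x_0I+\Gamma(x)$, where $\Gamma$ is a linear isomorphism from $\R^5$ onto the traceless
matrices with $\Gamma(x)^2=|x|^2I$. Then $c=x_0$ and $\det X=x_0^2-|x|^2$. After a translation, $b$ does not depend on
$x_0$. Setting $x_0=0$ gives $|b|^2=\mu^2|x|^2$, and then $a=\mu^2x_0$. After an orthogonal change of $w$ we can write
$w=(w',w'')$ with $w'\in\R^5$ and $b=(\mu x,0)$. For $X=vv^*$ we have $x_0=\frac12|v|^2$ and
$$|(\mu I+\Gamma(w'))v|^2=\operatorname{Re}\tr\big(X(\mu I+\Gamma(w'))^2\big)
=2x_0(\mu^2+|w'|^2)+4\mu\langle x,w'\rangle.$$
So our polynomial equals $\frac12|(\mu I+\Gamma(w'))v|^2+\frac12|w''|^2|v|^2$.\qed

\begin{proposition}\label{ternary}
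For every $m\geq3$, each element of $\Pos_2(\R^2,L_m)$ is a sum of squares.
\end{proposition}
\noindent\textit{Proof.} After homogenization we deal with a nonnegative polynomial
$$F=A(y)+2\langle B(y),w\rangle+C(y)|w|^2,\qquad w\in\R^N,$$
where $A$, $C$ and the components of $B$ are quadratic forms in $y\in\R^3$. By Hilbert's theorem \cite{Hil}, the
nonnegative ternary quartic $AC-|B|^2$ is a sum of squares of quadratic forms. Append these forms, and some zeros, to
$B$; the new components of $w$ can be set to zero at the end. So we may assume that $AC=|B|^2$ and $N\geq4$.

Let $T$ be the linear map on symmetric $3\times3$ matrices with $T(yy^T)=(A,B,C)(y)$. Let $q$ be the pullback by $T$
of the form $ac-|b|^2$. It vanishes at all matrices $yy^T$. The quadratic forms with this property make up a space
of dimension $21-15=6$, which is spanned by the $2\times2$ minors. Hence
$$q(Y)=\tr(D\operatorname{adj}Y)$$
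for a symmetric matrix $D$. Since $T(\mathbb{S}^3_+)\subset L_{N+2}$, we have $q\geq0$ on $\mathbb{S}^3_+$. Every
matrix $yy^T$ is the adjugate of an element of $\mathbb{S}^3_+$, so $D\succeq0$.

If $D=0$, the image of $T$ is totally isotropic and has dimension at most one. Then $F$ is the product of a
nonnegative quadratic form in $y$ and a nonnegative quadratic polynomial in $w$, and we are done.

Let $D\neq0$. A linear change of $y$ acts on $D$ by congruence. So we may assume that
$$D=\operatorname{diag}(\tau^2,\tau^2,4\rho^2),\qquad(\rho,\tau)\in\{(1,1),(0,1),(1,0)\}.$$
Define a linear map $v:\R^3\to\Hq^2$ by
$$v_1(y):=\rho(y_1-iy_2)+\tau jy_3,\qquad v_2(y):=y_1+iy_2,$$
and let $T_0$ be the linear map to $\mathcal{H}$ with $T_0(yy^T)=v(y)v(y)^*$. Since
$v_1\bar v_2=\rho(y_1-iy_2)^2+\tau jy_3(y_1-iy_2)$, we obtain
\begin{align*}
\det T_0(Y)&=\big(\rho^2(Y_{11}+Y_{22})+\tau^2Y_{33}\big)(Y_{11}+Y_{22})\\
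&\qquad-\rho^2\big((Y_{11}-Y_{22})^2+4Y_{12}^2\big)-\tau^2(Y_{13}^2+Y_{23}^2)=q(Y).
\end{align*}

As $q(I)=\tr D>0$, the images of $T$ and $T_0$ both contain a vector of positive square. In a Lorentzian space the
orthogonal complement of such a vector is negative definite. Hence both images are nondegenerate, and $\ker T$ and
$\ker T_0$ both equal the radical of $q$. It follows that $T=\iota\circ T_0$ for an isometry $\iota$ between the
images. Their orthogonal complements are negative definite and $N\geq4$, so $\iota$ extends to an isometric
embedding $\mathcal{H}\to\R^{N+2}$. It sends the positive definite matrix $T_0(I)$ into $L_{N+2}$, and therefore it
sends all positive semidefinite matrices into $L_{N+2}$. Apply Lemma \ref{quaternion} to $\iota$ and substitute
$v=v(y)$.\qed

\section{Proof of Theorem \ref{classification}}

We use two classical results on biquadratic forms. By Calder\'on \cite{Cal}, a nonnegative biquadratic form on
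$\R^l\times\R^2$ is a sum of squares of bilinear forms, for every $l$. By Choi \cite{Choi}, some nonnegative
biquadratic form on $\R^3\times\R^3$ is not such a sum. After dehomogenization, every element of $\Pos_2(\R^k,L_3)$
is a sum of squares, and some element of $\Pos_2(\R^2,\mathbb{S}^3_+)$ is not.\vspace*{2mm}

Assume first that $\Pos_d(S,K)$ is a spectrahedral shadow. The cone $K$ is semialgebraic and not polyhedral. By
Theorem \ref{general}, $S$ is the union of finitely many affine subspaces of dimension at least two and a set of
dimension at most one. A point of $S$ outside these subspaces would have local dimension at most one. This proves
(a) and shows that $S$ contains a plane.

If $K$ is not a Lorentz cone, it has $\mathbb{S}^3_+$ as a linear section. Then $\Pos_2(S,\mathbb{S}^3_+)$ is a
spectrahedral shadow, and Lemma \ref{affine} contradicts Choi's example. So $K\cong L_m$, and every $L_{m'}$ with
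$3\leq m'\leq m$ is a linear section of $K$.

By Lemma \ref{matrix}, the polynomial $f(z,v^2,w)$ belongs to $\Pos_4(\R^2,L_3)$ and is not a sum of squares. Hence
Lemma \ref{affine} gives (b). If $m\geq4$ and $\dim S\geq3$, then $\Pos_2(S,L_4)$ is a spectrahedral shadow and $S$
contains a three-dimensional affine subspace. This is excluded by Lemmas \ref{affine} and \ref{fourfour}, which
proves (c).\vspace*{2mm}

Conversely, assume (a), (b) and (c), and write $S=E_1\cup\ldots\cup E_q$ with affine subspaces $E_j$. The cone
$\Pos_d(S,K)$ is the intersection of the preimages of the cones $\Pos_d(E_j,K)$ under the restriction maps. So it is
enough to treat $S=\R^k$, where $K=L_3$ or $k=2$.

A nonnegative polynomial of degree at most three has degree at most two, and $K^*$ spans the dual space. Hence
$\Pos_d(\R^k,K)=\Pos_2(\R^k,K)$. By Calder\'on's theorem or by Proposition \ref{ternary}, a quadratic map belongs to
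this cone if and only if the corresponding polynomial $F(x,w)$ is a sum of squares of polynomials of degree at most
one in $x$ and at most one in $w$. These sums of squares form a linear image of a cone of positive semidefinite
matrices. Therefore $\Pos_2(\R^k,K)$ is a spectrahedral shadow.\qed

\end{document}
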